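\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asptn}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vop}{\mathcal V}
\newcommand{\Top}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\llin}{\lambda_{\mathrm{lin}}}
\newcommand{\lfo}{\lambda_{\mathrm{fo}}}
\newcommand{\ktc}{\kappa_{\mathrm{tc}}}
\newcommand{\Qm}{Q_{\max}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Tricritical Point and the Chandrasekhar--Clogston Limit\\ in Spin-Imbalanced BCS Theory}
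\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the boundary between the normal and superconducting phases of the translation-invariant spin-imbalanced BCS functional at weak coupling. Lemm and Roos recently showed that the transition is of first order if the imbalance $\delta$ is small, the temperature $T$ is small enough depending on $\delta$, and the leading pairing channel is nondegenerate. We remove the nondegeneracy assumption and find the sharp range of temperatures: for small $T+\delta$, the transition is of first order if $\delta/T\geq\kappa_*+\varepsilon$ and continuous if $\delta/T\leq\kappa_*-\varepsilon$, with a universal constant $\kappa_*\approx1.91$. If the leading channel is nondegenerate, or degenerate only by symmetry, then at each small coupling the phase boundary is a Lipschitz curve with exactly one tricritical point. We compute its weak-coupling limit uniformly down to zero temperature and obtain the Chandrasekhar--Clogston limit. The main tool is an identity for coexistence states that involves neither the coupling constant nor the potential and is concentrated at the Fermi surface.
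\end{abstract}

\section{Introduction}

Without spin imbalance, the onset of superconductivity in translation-invariant BCS theory is a linear problem: the normal state minimizes the free energy exactly when its Hessian is nonnegative \cite{HHSS}. This fact underlies the weak-coupling asymptotics of the critical temperature $T_c$ \cite{FHNS,HS} and the derivation of Ginzburg--Landau theory \cite{FHSS}. At weak coupling, the ratio of the energy gap to $T_c$ is also known to be universal for large classes of potentials \cite{HS,HLR,HL}.

If the two spin species have chemical potentials $\mu\pm\delta$, the physics literature predicts a richer diagram, on the basis of models with a constant gap function. At $T=0$, pairing disappears abruptly when $\delta$ reaches $1/\sqrt2$ times the gap \cite{Chandrasekhar,Clogston}. A line of first-order transitions starts there and meets a line of continuous transitions at a tricritical point with $\delta/T\approx1.91$ \cite{Sarma,MT,CM}.

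For general potentials, two works are closest to ours. Freiji, Hainzl, and Seiringer \cite{FHS} proved that the linear criterion survives for $\cosh(\delta/T)\leq2$, that is, up to $\delta/T\approx1.32$. For larger ratios they confined the phase boundary between spectrally defined curves, and the phase in the region between these curves remained undecided. Lemm and Roos \cite{LR} then established a first-order transition in the coupling constant. They assume that $\delta$ is small, that $T<T_0(\delta)$ for an unspecified $T_0(\delta)>0$, and that the top eigenvalue of the interaction on the Fermi sphere is simple. In \cite[Appendix~B.2]{LR} they also compute the limit of the quartic Landau coefficient at fixed $\delta/T$, note that superconductivity extends beyond the linear threshold whenever this limit is negative, and find numerically that it changes sign once, at $1.9107$. Neither work locates the first-order line or decides the order of the transition for $\delta/T$ between $1.32$ and $1.91$. A different model, with a constant kernel and further field-dependent terms, is studied in \cite{Watanabe} for $\delta/T\leq1.24$.

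\subsection*{Main results and their significance}

We prove the following statements for small $T+\delta$, which is the weak-coupling regime.
\begin{itemize}
\item Every conclusion of the main theorem of \cite{LR} holds for $\delta/T\geq\kappa_*+\varepsilon$, whatever the multiplicity of the leading channel.
\item The constant $\kappa_*$ is optimal: for $\delta/T\leq\kappa_*-\varepsilon$ the transition is continuous.
\item If the leading channel is irreducible under the symmetries of the potential, no undecided window remains. At fixed coupling, the order changes at exactly one point of the phase boundary.
\item Under the same assumption, the phase boundary in units of $T_c$ converges to a curve given by a finite-dimensional variational problem. For $s$-wave pairing it ends at $\delta/T_c=\pi e^{-\gamma_{\mathrm E}}/\sqrt2$, where $\gamma_{\mathrm E}$ is Euler's constant, and there is latent heat near this end.
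\end{itemize}
This covers degenerate channels such as $d$-wave pairing and realizes the coexistence set as a curve. Both problems are raised in \cite[Section~2.5 and Appendix~B.1]{LR}.

One trial state suffices to prove a first-order transition. To exclude such a transition, or to locate it, one has to control all competitors of the normal state, including those of large amplitude. That control is the new ingredient here.

\section{Setup and main results}\label{sec:setup}

\subsection{The model}
We use the model of \cite{FHS,LR}. Fix $d\in\{1,2,3\}$ and $\mu>0$, and put $\xi=\xi(p)=p^2-\mu$. For $T,\delta>0$ we write
\[
 \kappa=\delta/T,\qquad r=T+\delta,\qquad \ell=\ln(\mu/r).
\]
A state is a measurable function
\[
\Gamma=\begin{pmatrix}\gamma_+&0&0&\alpha\\0&\gamma_-&-\alpha&0\\0&-\bar\alpha&1-\gamma_+&0\\ \bar\alpha&0&0&1-\gamma_-\end{pmatrix}
\]
on $\R^d$ with $0\leq\Gamma\leq1$ and $(1+p^2)\gamma_\pm\in L^1$. Then $|\alpha|\leq1/2$ and $\alpha\in L^2_1:=L^2(\R^d,(1+p^2)\dd p)$. We call $\Gamma$ paired if $\alpha\neq0$. At coupling $\lambda\geq0$ its free energy is
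\[
 \mathfrak F(\Gamma)=\frac12\int\bigl((\xi-\delta)\gamma_++(\xi+\delta)\gamma_-\bigr)\dd p-\frac T2S(\Gamma)-\lambda\langle\alpha,\Vop\alpha\rangle .
\]
Here $S(\Gamma)=-\frac12\int\operatorname{Tr}[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]\dd p$ and $\langle\alpha,\Vop\alpha\rangle=\int V|\mathcal F^{-1}\alpha|^2\dd x$, with $\mathcal F$ the unitary Fourier transform. Throughout, $V\in L^1(\R^d)$ is real and even, with $V\in L^{s}$ for some $s>1$ if $d=2$ and $V\in L^{3/2}$ if $d=3$. A minimizer then exists for every $\lambda$ \cite[Section~2.1]{LR}. Local minimality refers to the $L^2$ distance between states.

\subsection{The normal state and the two thresholds}
The normal state $\Gamma_0$ is the unique minimizer at $\lambda=0$. Define
\begin{equation}\label{eq:h}
 h_{T,\delta}(E^2)=\frac{D_{T,\delta}(E)}{E},\qquad
 D_{T,\delta}(E)=\frac12\sum_\pm\tanh\frac{E\pm\delta}{2T}=\frac{\sinh(E/T)}{\cosh(E/T)+\cosh\kappa}.
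\end{equation}
We allow $\delta=0$ here, and we set $D_{0,\delta}(E)=\mathbf 1_{\{E>\delta\}}$ for $E\geq0$. The indices $T,\delta$ are often dropped. The Hessian at $\Gamma_0$ is $K-\lambda\Vop$, where $K=1/h(\xi^2)$ is comparable to $1+p^2$. The operator $L=K^{-1/2}\Vop K^{-1/2}$ is compact \cite[Lemma~4.1]{LR}. Put
\[
 b(T,\delta)=\max\operatorname{spec}L,\qquad \llin=1/b,\qquad
 \lfo=\sup\{\lambda\geq0:\Gamma_0\text{ minimizes }\mathfrak F\},
\]
and $e(\lambda)=\min\mathfrak F-\mathfrak F(\Gamma_0)$. These are the two thresholds of \cite{LR}.

\begin{defn}\label{def:order}
The transition at $(T,\delta)$ is \emph{of first order} if $0<\lfo<\llin<\infty$ and the following hold.
\begin{enumerate}[(i)]
\item For $\lambda<\lfo$, the only minimizer is $\Gamma_0$.
\item For $\lambda=\lfo$, both $\Gamma_0$ and a state with pairing density $\alpha_*$, $\langle\alpha_*,\Vop\alpha_*\rangle>0$, are minimizers.
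\item For $\lfo<\lambda<\llin$, all minimizers are paired and $\Gamma_0$ is a strict local minimizer. Given $\bar\lambda<\llin$, there are $c,\varrho>0$ with $\mathfrak F(\Gamma)-\mathfrak F(\Gamma_0)\geq c\langle\alpha,K\alpha\rangle$ whenever $\lambda\leq\bar\lambda$ and $\|\alpha\|_2<\varrho$.
\item For $\lambda\geq\llin$, the state $\Gamma_0$ is not a local minimizer.
\item The one-sided derivatives of $e$ satisfy $e_-'(\lfo)=0$ and $e_+'(\lfo)\leq-\langle\alpha_*,\Vop\alpha_*\rangle$.
\end{enumerate}
The transition is \emph{continuous} if $\lfo=\llin$, the only minimizer for $\lambda\leq\llin$ is $\Gamma_0$, the pairing densities of minimizers tend to zero in $L^2_1$ as $\lambda\downarrow\llin$, and $e'(\llin)=0$.
\end{defn}

Thus ``first order'' stands for the full list of conclusions of \cite[Theorem~2.2]{LR}.

\subsection{Assumptions on the interaction potential}
Let $W=|V|^{1/2}$. Let $J$ be multiplication by $1$ on $\{V\geq0\}$ and by $-1$ elsewhere, so that $J^2=1$. Equip the Fermi sphere $\Sigma=\{p^2=\mu\}$ with the measure $\mathrm d\omega$ equal to $\mu^{-1/2}$ times surface measure (counting measure if $d=1$). For $\psi\in L^2(\R^d)$ set
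\[
 q_\psi=\mathcal F(W\psi),\qquad \Top\psi=q_\psi|_\Sigma\in L^2(\Sigma).
\]
Then $\Top$ is Hilbert--Schmidt, and $\Vop_\mu=\Top J\Top^*$ is the Fermi-surface interaction of \cite{FHNS,LR}.

\begin{asptn}\label{as:pos}
The number $\nu=\max\operatorname{spec}\Vop_\mu$ is positive.
\end{asptn}

This is assumed from now on. It implies $b>0$ for all $T,\delta$ (see Proposition~\ref{prop:BS}). The space $\cN=\ker(\Vop_\mu-\nu)$ is finite-dimensional and consists of continuous functions. Our finer results use one more hypothesis.

\begin{asptn}\label{as:irr}
The group $\{R\in O(d):V\circ R=V\}$ acts irreducibly on the complex space $\cN$.
\end{asptn}

This holds if $\nu$ is simple, as assumed in \cite{LR}. For radial $V$ it holds whenever $\nu$ belongs to a single angular momentum sector.

\subsection{The limiting problem on the Fermi sphere}
For $T,\delta,s\geq0$ with $(T,\delta)\neq(0,0)$, let
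\[
 M_{T,\delta}(s)=\int_0^\infty\bigl(h_{T,\delta}(x^2+s)-h_{1,0}(x^2)\bigr)\dd x,\qquad
 \overline M_{T,\delta}(s)=\int_0^1M_{T,\delta}(ts)\dd t .
\]
The phase boundary will be described by
\begin{equation}\label{eq:Phi}
 \boxed{\Phi(T,\delta)=\max_{\theta\geq0}\ \max_{u\in\cN,\ \|u\|=1}\int_\Sigma|u|^2\,\overline M_{T,\delta}(\theta^2|u|^2)\dd\omega}
\end{equation}
Finally, put $m(\kappa)=M_{1,\kappa}'(0)$. Lemma~\ref{lem:scalar} proves that $m$ has exactly one zero $\kappa_*$ in $[0,\infty)$, and that $\pi/\sqrt3<\kappa_*<2\pi/3$. The function $m$ is a positive multiple of the polygamma expression in \cite[Proposition~B.1]{LR}. The numerical value $\kappa_*\approx1.9107$ found there is not used in our proofs.

\subsection{Main results}

\begin{thm}[Order of the transition]\label{thm:order}
Suppose that Assumption~\ref{as:pos} holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\varepsilon>0$ there is $r_0>0$ such that, for all $T,\delta>0$ with $T+\delta<r_0$, the transition is of first order if $\delta/T\geq\kappa_*+\varepsilon$ and continuous if $\delta/T\leq\kappa_*-\varepsilon$.
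\item If Assumption~\ref{as:irr} also holds, there are $r_0>0$ and a continuous function $\ktc$ on $(0,r_0)$, with $\ktc(T)\to\kappa_*$ as $T\downarrow0$, such that for $T+\delta<r_0$ the transition is of first order if $\delta/T>\ktc(T)$ and continuous if $\delta/T\leq\ktc(T)$.
\end{enumerate}
\end{thm}

Part (a) contains \cite[Theorem~2.2]{LR}, with the asymptotically optimal choice $T_0(\delta)=\delta/(\kappa_*+\varepsilon)$. Next we fix the coupling. The balanced critical temperature $T_c=T_c(\lambda)$ is defined by $b(T_c,0)=1/\lambda$ \cite{HHSS}. It tends to zero with $\lambda$.

\begin{thm}[Phase diagram at fixed coupling]\label{thm:diagram}
Suppose that Assumptions~\ref{as:pos} and~\ref{as:irr} hold, and let $\lambda>0$ be sufficiently small.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $T_\lambda:(0,\infty)\to(0,\infty)$, with $\ln T_\lambda$ strictly decreasing and $1$-Lipschitz, such that on each ray $\delta=\kappa T$ all minimizers are paired for $T<T_\lambda(\kappa)$ and $\Gamma_0$ is the only minimizer for $T>T_\lambda(\kappa)$. At the boundary point $(T,\delta)=(T_\lambda(\kappa),\kappa T_\lambda(\kappa))$ one has $\lfo=\lambda$.
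\item There is $\kappa_\lambda$, with $\kappa_\lambda\to\kappa_*$ as $\lambda\downarrow0$, such that the transition at the boundary point is continuous for $\kappa\leq\kappa_\lambda$ and of first order for $\kappa>\kappa_\lambda$. In the second case every paired minimizer has smaller magnetization $\int(\gamma_+-\gamma_-)\dd p$ than $\Gamma_0$, and $\min\mathfrak F$ has a kink as a function of $\delta$.
\item The boundary satisfies
\[
 \lim_{\lambda\downarrow0}\ \sup_{\kappa>0}\Bigl|\ln\frac{T_\lambda(\kappa)}{T_c(\lambda)}-\Phi(1,\kappa)\Bigr|=0 .
\]
\item As $\lambda\downarrow0$ and $\kappa\to\infty$, at any relative rate, the critical imbalance satisfies
\[
 \frac{\kappa T_\lambda(\kappa)}{T_c(\lambda)}\longrightarrow e^{\Phi(0,1)}\leq\frac{\Delta_0}{\sqrt2},\qquad \Delta_0:=\pi e^{-\gamma_{\mathrm E}} .
\]
Equality holds if and only if $\cN$ contains a nonzero function of constant modulus. In that case there is $\kappa_1$, independent of $\lambda$, such that at boundary points with $\kappa\geq\kappa_1$ every paired minimizer has smaller entropy than $\Gamma_0$, and $\min\mathfrak F$ has a kink as a function of $T$ at fixed $\delta$ and $\lambda$.
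\end{enumerate}
\end{thm}

\begin{rem}
The number $\Delta_0$ is the universal ratio of the zero-temperature gap to $T_c$ \cite{HS,HLR}, so equality in (iv) is the Chandrasekhar--Clogston limit. It holds for radial $V$ with $s$-wave pairing, and for every angular momentum when $V$ is radial and $d=2$. We make no claim about latent heat on the rest of the first-order line. As in \cite{FHS,LR}, all states are translation invariant, so modulated (FFLO) phases are outside the model.
\end{rem}

\subsection{Proof strategy}

\paragraph*{Step 1: Coexistence states are zero-energy solutions}
A paired minimizer at $\lfo$ solves the gap equation and has the same free energy as $\Gamma_0$. Together these facts give the second identity in \eqref{eq:zero} below, from which the logarithmic divergence of the gap equation has disappeared.

\paragraph*{Step 2: Zero-energy solutions are compact}
The identity forces the gap to be $O(T+\delta)$. The gap equation then forces its shape on $\Sigma$ to approach $\cN$.

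\paragraph*{Step 3: The function $M$ decides the order}
For $\kappa\leq\kappa_*$ we show that $M_{1,\kappa}$ decreases on the whole half-line, which excludes gaps comparable to $T$. Smaller gaps are excluded by the quartic term away from $\kappa_*$, and by the sextic term near $\kappa_*$. For $\kappa>\kappa_*$ we use the mechanism of \cite{LR}, with estimates that are uniform as $\kappa\to\infty$.

\paragraph*{Step 4: Comparison with the balanced problem locates the boundary}
We test the gap equation against a critical vector at $(T_c,0)$. Comparing the Birman--Schwinger operators for the gap and for $T_c$ is an idea from the balanced theory \cite{HS,HLR,HL}.

\subsection{Organization of the paper}
Section~\ref{sec:dual} carries out Step~1. Section~\ref{sec:BS} contains the Fermi-shell estimates. Section~\ref{sec:nonlinear} carries out Steps~2 and~3 and proves Theorem~\ref{thm:order}. Section~\ref{sec:diagram} proves Theorem~\ref{thm:diagram}. Appendix~\ref{app} compares the phase boundary with the linear threshold. Constants $c,C>0$ may change from line to line.

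\section{The dual reduction and zero-energy solutions}\label{sec:dual}

Fix $T,\delta>0$. For $z\in\mathbb C$ and $\alpha\in L^2_1$, let
\[
 G(p,z)=\sup_{y\geq0}\Bigl\{y|z|-\frac14\int_0^{y^2}h(\xi^2+s)\dd s\Bigr\},\qquad
 \cR_\lambda(\alpha)=\int G(p,\alpha(p))\dd p-\lambda\langle\alpha,\Vop\alpha\rangle .
\]
Note that $G=+\infty$ for $|z|>1/2$. For a function $\Delta$ on $\R^d$, set
\[
 h^\Delta=h(\xi^2+|\Delta|^2),\qquad \bar h^\Delta=\int_0^1h(\xi^2+t|\Delta|^2)\dd t,\qquad \alpha_\Delta=\tfrac12h^\Delta\Delta .
\]
In particular $h^0=1/K$. We use four results of Lemm and Roos \cite{LR}, none of which requires $\nu$ to be simple.

\begin{enumerate}[label=(F\arabic*)]
\item (Lemma~3.1, its proof, and Remark~3.4.) If $|\alpha|\leq1/2$, the minimum of $\mathfrak F(\Gamma)-\mathfrak F(\Gamma_0)$ over states with pairing density $\alpha$ equals $\cR_\lambda(\alpha)$. It is attained at a unique state $\Gamma^{[\alpha]}$, and $\Gamma^{[t\alpha]}\to\Gamma_0$ as $t\to0$. For $\alpha=\alpha_\Delta$ and $E=(\xi^2+|\Delta|^2)^{1/2}$, this state has the four eigenvalues $(1+e^{(\pm E\pm\delta)/T})^{-1}$, and
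\begin{equation}\label{eq:mag}
 \gamma_+-\gamma_-=\frac{\sinh\kappa}{\cosh(E/T)+\cosh\kappa}.
\end{equation}
\item (Lemma~3.6.) There is $c_*>0$ with $G(p,z)\geq c_*K(p)|z|^2$.
\item (Lemma~5.1.) As $z\to0$, uniformly in $p$,
\[
 G(p,z)=K|z|^2-2K^4h'(\xi^2)|z|^4+O\bigl((1+p^2)|z|^6\bigr).
\]
\item (Proposition~3.8.) If $\cR_{\llin}$ takes a negative value, then $0<\lfo<\llin$ and (i), (ii), (iii), (v) of Definition~\ref{def:order} hold.
\end{enumerate}

By \cite[Lemma~4.1]{LR}, the map $\psi\mapsto(1+p^2)^{-1/2}q_\psi$ is compact on $L^2$. Hence a function $g$ with $|g|\leq C(1+p^2)^{-1}$ defines a compact operator $B[g]=W\mathcal F^{-1}g\mathcal FW$, with $\langle\varphi,B[g]\psi\rangle=\int g\,\overline{q_\varphi}q_\psi\dd p$. We write $A_{T,\delta}=JB[h^0]$. The operators $A$ and $L$ are products of the same two bounded operators in opposite orders. Their nonzero eigenvalues therefore agree, and $b$ is the largest one. A normalized solution of $A\psi=b\psi$ is called a \emph{critical vector}.

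\begin{lemma}[Energy identity]\label{lem:energy}
Let $\lambda>0$, $\psi\in L^2$, $\Delta=q_\psi$, and $\eta=B[h^\Delta]\psi-\lambda^{-1}J\psi$. Then $\alpha_\Delta\in L^2_1$ and
\begin{equation}\label{eq:energy}
 4\cR_\lambda(\alpha_\Delta)=\lambda^{-1}\langle\psi,J\psi\rangle-\int\bar h^\Delta|\Delta|^2\dd p-\lambda\langle\eta,J\eta\rangle .
\end{equation}
If $\eta=0$, the right side equals $\int(h^\Delta-\bar h^\Delta)|\Delta|^2\dd p$. Every minimizer of $\cR_\lambda$ is of the form $\alpha_\Delta$ with $\eta=0$.
\end{lemma}

\begin{proof}
The function $y\mapsto\frac12yh(\xi^2+y^2)$ increases strictly from $0$ to $1/2$. Thus $G(p,\cdot)$ is the Legendre transform of a differentiable convex function on $\mathbb C$ whose gradient at $\Delta(p)$ is $\alpha_\Delta(p)$. It follows that $\alpha_\Delta(p)$ is the unique minimizer of $z\mapsto G(p,z)-\re(\bar z\Delta(p))$, and that
\[
 4G(p,\alpha_\Delta)=(2h^\Delta-\bar h^\Delta)|\Delta|^2 .
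\]
Since $h^\Delta\leq C(1+p^2)^{-1}$, we have $\alpha_\Delta\in L^2_1$. With $\chi=B[h^\Delta]\psi=2W\mathcal F^{-1}\alpha_\Delta$,
\[
 4\cR_\lambda(\alpha_\Delta)=2\langle\psi,\chi\rangle-\int\bar h^\Delta|\Delta|^2\dd p-\lambda\langle\chi,J\chi\rangle .
\]
Completing the square gives \eqref{eq:energy}. If $\eta=0$, then $\lambda^{-1}\langle\psi,J\psi\rangle=\int h^\Delta|\Delta|^2\dd p$.

Now let $\alpha$ be a minimizer, and put $\psi=2\lambda JW\mathcal F^{-1}\alpha$ and $\Delta=q_\psi$. Compare $\alpha$ with $\alpha+t(\alpha_\Delta-\alpha)$, use convexity of $G$, and let $t\downarrow0$. This gives
\[
 \int\bigl(G(p,\alpha)-\re(\bar\alpha\Delta)\bigr)\dd p\leq\int\bigl(G(p,\alpha_\Delta)-\re(\bar\alpha_\Delta\Delta)\bigr)\dd p .
\]
Pointwise uniqueness yields $\alpha=\alpha_\Delta$. The definition of $\psi$ then reads $\eta=0$, which is the BCS gap equation.
\end{proof}

\begin{defn}
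A \emph{zero-energy solution} at $(T,\delta)$ is a triple $(\lambda,a,\psi)$ with $0<\lambda\leq\llin$, $a\geq0$, and $\|\psi\|_2=1$, such that $\Delta=aq_\psi$ satisfies
\begin{equation}\label{eq:zero}
 \psi=\lambda JB[h^\Delta]\psi,\qquad \int(h^\Delta-\bar h^\Delta)|q_\psi|^2\dd p=0 .
\end{equation}
\end{defn}

The solutions with $a=0$ are exactly the triples $(\llin,0,\psi)$ with $\psi$ a critical vector. By Lemma~\ref{lem:energy}, a paired minimizer with $\cR_\lambda=0$ and $\lambda\leq\llin$ gives a solution with $a>0$.

\begin{prop}[Criteria for the order]\label{prop:criteria}
One has $0<\lfo\leq\llin$, and $\Gamma_0$ is the only minimizer for $\lambda<\lfo$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a zero-energy solution with $\lambda=\lfo$.
\item If $\int h'(\xi^2)|q_\psi|^4\dd p>0$ for some critical vector $\psi$, the transition is of first order.
\item If no zero-energy solution has $a>0$, the transition is continuous.
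\end{enumerate}
\end{prop}

\begin{proof}
By (F2), $\lfo\geq c_*/b$. Let $\psi$ be a critical vector and $\alpha=h^0q_\psi$. Then $0\neq\alpha\in L^2_1\cap L^\infty$ and $\langle\alpha,\Vop\alpha\rangle=b\langle\alpha,K\alpha\rangle$. By (F3),
\[
 \cR_\lambda(t\alpha)=t^2(1-\lambda b)\langle\alpha,K\alpha\rangle-2t^4\int h'(\xi^2)|q_\psi|^4\dd p+O(t^6).
\]
This gives $\lfo\leq\llin$. With (F1) and (F4) it also gives (b), as in \cite{LR}. Since $\cR_{\lfo}\geq0$, we have $\cR_\lambda\geq(1-\lambda/\lfo)\int G$, which proves uniqueness for $\lambda<\lfo$.

If $\lfo<\llin$, then (F4) provides a paired minimizer at $\lfo$, and hence a zero-energy solution with $a>0$. If $\lfo=\llin$, a critical vector provides one with $a=0$. This proves (a).

Under the hypothesis of (c) we therefore have $\lfo=\llin$, and $\Gamma_0$ is the only minimizer at this coupling. Let $\alpha_n$ minimize $\cR_{\lambda_n}$, where $\lambda_n\downarrow\llin$. By (F2),
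\begin{equation}\label{eq:coerc}
 c_*\langle\alpha_n,K\alpha_n\rangle\leq\lambda_n\langle\alpha_n,\Vop\alpha_n\rangle .
\end{equation}
The interaction is infinitesimally form bounded by $K$, and $|\alpha_n|\leq1/2$. So the right side is at most $\varepsilon\langle\alpha_n,K\alpha_n\rangle+C_\varepsilon$ for any $\varepsilon>0$, and $(\alpha_n)$ is bounded in $L^2_1$. On this space $\int G$ is weakly lower semicontinuous, by convexity and Fatou's lemma. The interaction converges along weakly convergent sequences because $L$ is compact. Every weak limit point therefore has $\cR_{\llin}\leq0$ and so vanishes. Thus $\langle\alpha_n,\Vop\alpha_n\rangle\to0$, and $\alpha_n\to0$ in $L^2_1$ by \eqref{eq:coerc}. Finally, $0\geq e(\lambda_n)\geq-(\lambda_n-\llin)\langle\alpha_n,\Vop\alpha_n\rangle$ gives $e'(\llin)=0$.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
The function $(t,\kappa)\mapsto\lfo(e^t,\kappa e^t)$ is continuous on $\R\times(0,\infty)$. It is strictly increasing in each of the directions $(1,0)$, $(0,1)$, and $(1,-1)$.
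\end{lemma}

\begin{proof}
With $T=e^t$ and $x=E/T$, formula \eqref{eq:h} gives
\[
 \partial_t\ln h=-\frac{x(1+\cosh x\cosh\kappa)}{\sinh x\,(\cosh x+\cosh\kappa)},\qquad
 \partial_\kappa\ln h=-\frac{\sinh\kappa}{\cosh x+\cosh\kappa}.
\]
Since $x\coth x\geq1$, we have $\partial_t\ln h<\partial_\kappa\ln h<0$. So $h$ decreases strictly in the three directions.

Let a tilde refer to other parameters with $\tilde h>h$, and take a zero-energy solution $(\lfo,a,\psi)$ for $h$. If $a>0$, then $\tilde\cR_{\lfo}(\alpha_\Delta)<\cR_{\lfo}(\alpha_\Delta)=0$. Indeed, $\tilde G(p,z)<G(p,z)$ for $0<|z|<1/2$, because the supremum defining $\tilde G$ is attained at some $y>0$. If $a=0$, then $\tilde K<K$ gives $\tilde\lambda_{\mathrm{lin}}<\llin=\lfo$. In both cases $\tilde\lambda_{\mathrm{fo}}<\lfo$.

For continuity, suppose that $\tilde h\leq Ch$. Then $\tilde G(p,z)\geq CG(p,z/C)$, so $\tilde\cR_{\lambda/C}(\alpha)\geq C\cR_\lambda(\alpha/C)$ and $\tilde\lambda_{\mathrm{fo}}\geq\lfo/C$. The two logarithmic derivatives are bounded in $x$, locally uniformly in $\kappa$. For nearby parameters we may thus take $C$ close to $1$, and we may exchange their roles.
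\end{proof}

\section{The linear problem: uniform Fermi-shell estimates}\label{sec:BS}

Since $W\in L^2$, the Cauchy--Schwarz inequality shows that $\{q_\psi:\|\psi\|_2\leq1\}$ is uniformly bounded and uniformly equicontinuous. In particular,
\begin{equation}\label{eq:L1}
 \|q_\psi\|_\infty\leq C\|\psi\|_2,\qquad \|B[g]\|\leq C\|g\|_1 .
\end{equation}
We also use the scaling $h_{cT,c\delta}(c^2v)=c^{-1}h_{T,\delta}(v)$.

\begin{lemma}[Bounds on the response function]\label{lem:h}
Let $T>0$ and $\delta\geq0$. The constants in \textup{(a)} and \textup{(b)} are absolute.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h(E^2)\leq\min\{C/r,1/E\}$ and $|h(E^2)-1/E|\leq Cr^2E^{-3}$. This also holds for $T=0<\delta$.
\item If $r=1$, then $\int_0^\infty|h'(x^2)|\dd x\leq C$, and $|h'(x^2)|\leq Cx^{-3}$ for $x\geq2$.
\item The function $h_{1,\kappa}(v)$ is smooth in $v,\kappa\geq0$. As $v\to\infty$, the difference $h_{1,\kappa}(v)-v^{-1/2}$ and all its derivatives decay exponentially in $\sqrt v$, locally uniformly in $\kappa$.
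\end{enumerate}
\end{lemma}

\begin{proof}
By scaling take $r=1$. The odd function $D$ increases from $0$ to $1$ on $[0,\infty)$, and there $|D^{(k)}(x)|\leq CT^{-k}e^{-|x-\delta|/T}$ for $k=1,2,3$. Since $T\geq1/2$ or $\delta\geq1/2$, these derivatives are uniformly bounded on $[0,1/4]$. For $x\geq2$ we get $D'(x)\leq Cx^{-3}$, and hence $1-D(x)\leq Cx^{-2}$. This proves (a), the case $T=0$ being immediate.

For (b), write $h'(x^2)=(xD'(x)-D(x))/(2x^3)$. On $[0,1/4]$ this is bounded by $\frac16\sup_{[0,1/4]}|D'''|$. On $[1/4,\infty)$ use $0\leq D\leq1$, $\int_0^\infty|D'|=1$, and the bound on $D'$ for $x\geq2$. Part (c) can be read off from \eqref{eq:h}.
\end{proof}

By (a) and dominated convergence, $M_{T,\delta}(s)$ is finite and jointly continuous. The scaling of $h$, the bound $h(E^2)\leq1/E$, and the classical formula $\int_0^\Lambda\tanh(x/2)\dd x/x=\ln(2\Lambda/\Delta_0)+o(1)$ give
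\[
 M_{cT,c\delta}(c^2s)=M_{T,\delta}(s)-\ln c,\qquad M_{T,\delta}(s)\leq\ln(\Delta_0/\sqrt s).
\]
The integral in \eqref{eq:Phi} is therefore at most $C-\ln\theta$. Hence the maximum is attained, $\Phi$ is continuous, and
\begin{equation}\label{eq:Phi-scale}
 \Phi(cT,c\delta)=\Phi(T,\delta)-\ln c .
\end{equation}

For $\rho>0$, polar coordinates with $x=\xi/\rho$ give
\begin{equation}\label{eq:polar}
 \frac1\rho\int_{\R^d}F\dd p=\frac12\int_{-\mu/\rho}^\infty\Bigl(1+\frac{\rho x}\mu\Bigr)^{\frac{d-2}2}\int_\Sigma F\Bigl(\sqrt{1+\rho x/\mu}\;\omega\Bigr)\dd\omega\dd x .
\end{equation}
If $|F|\leq C|x|^{-3}$ for $|x|\geq R$, that region contributes $O(R^{-2}+\rho^2)$, because $|\xi|^{-3}$ is integrable over $\{|\xi|\geq\mu/2\}$. We call this the \emph{tail bound}.

\begin{lemma}[Shell integrals]\label{lem:shell}
Let $\rho_n\downarrow0$. Let $f_n$ be uniformly bounded and equicontinuous on $\R^d$, with $f_n\to f$ on $\Sigma$.
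\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g_n$ are even, bounded in $L^1(\R)$, and $|g_n(x)|\leq C|x|^{-3}$ for $|x|\geq2$, then
\[
 \frac1{\rho_n}\int g_n(\xi/\rho_n)f_n\dd p=\int_0^\infty g_n\dd x\int_\Sigma f\dd\omega+o(1).
\]
\item Let $(T_n,\delta_n)/\rho_n\to(\tau,\vartheta)\neq(0,0)$. Let $\Delta_n/\rho_n$ be uniformly bounded and equicontinuous, with limit $v$ on $\Sigma$. Then $h_{T_n,\delta_n}^{\Delta_n}-h^0_{\rho_n,0}$ is bounded in $L^1(\R^d)$, and
\[
 \int\bigl(h_{T_n,\delta_n}^{\Delta_n}-h^0_{\rho_n,0}\bigr)f_n\dd p\longrightarrow\int_\Sigma M_{\tau,\vartheta}(|v|^2)f\dd\omega .
\]
The same holds with $\bar h^{\Delta_n}$ and $\overline M$ in place of $h^{\Delta_n}$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), Lemma~\ref{lem:h}(a) bounds $\rho_n$ times the difference of the multipliers by $C(1+|x|)^{-3}$. In both parts, the tail bound thus reduces \eqref{eq:polar} to $|x|\leq R$. There the Jacobian factor tends to $1$ and $f_n$ tends to $f(\omega)$, both uniformly. This proves (a). In (b), the rescaled difference tends to $h_{\tau,\vartheta}(x^2+|v(\omega)|^2)-h_{1,0}(x^2)$ for each $\omega$ and almost every $x$, also when $\tau=0$. Dominated convergence applies. For the barred version, replace $\Delta_n$ by $\sqrt t\,\Delta_n$ and integrate over $t\in[0,1]$.
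\end{proof}

Let $A_*=J\Top^*\Top$. Its nonzero eigenvalues are those of $\Vop_\mu$, and they are semisimple. The map $\Top$ is a bijection from $\cN_*=\ker(A_*-\nu)$ onto $\cN$, and
\begin{equation}\label{eq:Jnorm}
 \nu\langle\varphi,J\varphi\rangle=\|\Top\varphi\|^2\qquad(\varphi\in\cN_*).
\end{equation}
Fix a small circle around $\nu$ that separates it from the rest of the spectrum of $A_*$. Let $P_*$ and $P_{T,\delta}$ be the Riesz projections of $A_*$ and $\ell^{-1}A_{T,\delta}$ for this circle.

\begin{prop}[Norm limits]\label{prop:BS}
The following hold as $r\downarrow0$, uniformly in $\kappa\in[0,\infty)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0\leq B[h^\Delta]\leq\ell\,\Top^*\Top+o(\ell)$ uniformly in $\Delta$. If $\|\Delta\|_\infty=O(r)$, then $\ell^{-1}B[h^\Delta]\to\Top^*\Top$ in norm.
\item $b/\ell\to\nu$ and $\|P_{T,\delta}-P_*\|\to0$. The resolvent of $\ell^{-1}A_{T,\delta}$ stays bounded on the circle.
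\item Under Assumption~\ref{as:irr} and for small $r$, one has $\operatorname{ran}P_{T,\delta}=P_{T,\delta}\cN_*=\ker(A_{T,\delta}-b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g_r=\mathbf 1_{\{|\xi|>r\}}/|\xi|$. By \cite[Proposition~4.2(b)]{LR}, a version of the decomposition in \cite{FHNS}, $\ell^{-1}B[g_r]\to\Top^*\Top$ in norm. Lemma~\ref{lem:h}(a) gives $h^\Delta\leq g_r+Cr^{-1}\mathbf 1_{\{|\xi|\leq r\}}$ for every $\Delta$. It also gives $\|h^\Delta-g_r\|_1=O(1)$ when $\|\Delta\|_\infty=O(r)$. Now (a) follows from \eqref{eq:L1}.

In particular $\ell^{-1}A_{T,\delta}\to A_*$ in norm, and (b) is standard perturbation theory \cite[Chapter~IV]{Kato}. It shows that the form $\Vop$ takes a positive value, so $b>0$ for all parameters.

For small $r$, the projection $P_{T,\delta}$ maps $\cN_*$ bijectively onto $\operatorname{ran}P_{T,\delta}$. This map, $\Top$, and $A_{T,\delta}$ all commute with the symmetries of $V$. By Schur's lemma, $A_{T,\delta}$ is a scalar on $\operatorname{ran}P_{T,\delta}$. The scalar is $b$, since $b/\ell$ lies inside the circle.
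\end{proof}

\section{The nonlinear problem: compactness and the tricritical point}\label{sec:nonlinear}

We begin with the scalar function $M$. Let $I=[\pi/\sqrt3,2\pi/3]$.

\begin{lemma}[Signs in the limiting problem]\label{lem:scalar}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\kappa_*$ in the interior of $I$ with $m<0$ on $[0,\kappa_*)$ and $m>0$ on $(\kappa_*,\infty)$. Moreover, $\kappa^2m(\kappa)\to1/4$ as $\kappa\to\infty$.
\item For $\kappa\in I$, one has $m'(\kappa)>0$ and $M_{1,\kappa}''(0)<0$.
\item For $0\leq\kappa\leq\kappa_*$, one has $M_{1,\kappa}'(s)<0$ for every $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sums run over odd $k\geq1$. The partial fraction expansion of $\tanh$ gives the familiar Matsubara series $h_{1,\kappa}(v)=4\re\sum_k(v+(\pi k+i\kappa)^2)^{-1}$. Use $\int_0^\infty(x^2+w)^{-2}\dd x=\frac\pi4w^{-3/2}$, with the principal branch, to obtain
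\[
 M_{1,\pi y}'(\pi^2\sigma)=-\pi^{-2}Z(y,\sigma),\qquad Z(y,\sigma)=\re\sum_kw_k^{-3/2},\qquad w_k=(k+iy)^2+\sigma .
\]
By convexity, $\sum_{k\geq3}k^{-3}\leq\frac12\int_2^\infty x^{-3}\dd x=\frac1{16}$.

\emph{Step 1: $0\leq y\leq2/3$.}
For $\sigma\geq0$ we have $0\leq\arg w_k\leq2\arctan(y/k)$ and $|w_k|\geq k^2$. For $k\geq3$ the argument is less than $\pi/3$, so these terms of $Z$ are positive. Hence
\begin{equation}\label{eq:Z1}
 \arg w_1\leq\pi/3\quad\Longrightarrow\quad Z>0 .
\end{equation}
Suppose that $\arg w_1\geq\pi/3$. Since $\arg w_1\leq2\arctan(2/3)<2\pi/5$, we have $\frac52\arg w_1\in[5\pi/6,\pi)$ and $|w_1|=2y/\sin(\arg w_1)<2$. Thus $\re w_1^{-5/2}<-2^{-7/2}\sqrt3<-\frac18$, while $\sum_{k\geq3}|w_k|^{-5/2}\leq\frac1{16}$. Hence
\begin{equation}\label{eq:Z2}
 \arg w_1\geq\pi/3\quad\Longrightarrow\quad\partial_\sigma Z=-\tfrac32\re\sum_kw_k^{-5/2}>0 .
\end{equation}
As $\arg w_1$ is nonincreasing in $\sigma$, \eqref{eq:Z1} and \eqref{eq:Z2} show that
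\begin{equation}\label{eq:Z3}
 Z(y,0)\geq0\quad\Longrightarrow\quad Z(y,\sigma)>0\ \text{ for all }\sigma>0 .
\end{equation}
At $\sigma=0$, \eqref{eq:Z1} applies for $y\leq1/\sqrt3$ and \eqref{eq:Z2} applies for $y\geq1/\sqrt3$. Also, $\partial_yZ(y,0)=3\sum_k\operatorname{Im}(k+iy)^{-4}<0$ for $0<y<1$, since every term is negative. This proves (b).

\emph{Step 2: $2/3\leq y\leq2$.}
The first term of $Z(y,0)$ is $(1-3y^2)/(1+y^2)^3$. It decreases for $y<1$ and increases for $y>1$. Its values at $y=2/3$ and $y=2$ are $-243/2197$ and $-11/125$, both less than $-1/16$. So $Z(y,0)<0$.

\emph{Step 3: $y\geq2$.}
For $|z|\geq3$,
\[
 \Bigl|\tfrac14\bigl((z-1)^{-2}-(z+1)^{-2}\bigr)-z^{-3}\Bigr|=|z|^{-3}\bigl|(1-z^{-2})^{-2}-1\bigr|\leq3|z|^{-5}.
\]
Sum over $z=k+iy$ with $k\geq3$. The main terms telescope, and the errors add up to at most $\frac32\int_0^\infty(x^2+y^2)^{-5/2}\dd x=y^{-4}$. Therefore
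\[
 \Bigl|Z(y,0)+\frac{3y^2-1}{(1+y^2)^3}+\frac{y^2-4}{4(4+y^2)^2}\Bigr|\leq y^{-4}.
\]
The first fraction is at least $\frac{176}{125}y^{-4}$ and the second is nonnegative. So $Z(y,0)<0$, and $y^2Z(y,0)\to-1/4$. The three steps together prove (a), and then \eqref{eq:Z3} proves (c).
\end{proof}

\begin{prop}[Compactness of zero-energy solutions]\label{prop:compact}
Let $(\lambda_n,a_n,\psi_n)$ be zero-energy solutions at $(T_n,\delta_n)$, where $r_n\to0$. Then $a_n=O(r_n)$ and $\lambda_n\ell_n\to1/\nu$. A subsequence of $(\psi_n)$ converges in $L^2$ to a unit vector $\psi_*\in\cN_*$.
\end{prop}

\begin{proof}
\emph{Roadmap.} The gap equation shows that $q_n=q_{\psi_n}$ does not vanish on $\Sigma$ in the limit. The energy identity then excludes $a_n\gg r_n$, after which the gap equation is asymptotically linear.

Let $\Delta_n=a_nq_n$ and $B_n=B[h^{\Delta_n}]\geq0$. Proposition~\ref{prop:BS} gives $\|B_n\|=O(\ell_n)$ and $\lambda_n\leq\llin=O(1/\ell_n)$. From $1=\lambda_n^2\|B_n\psi_n\|^2\leq\lambda_n^2\|B_n\|\langle\psi_n,B_n\psi_n\rangle$ we obtain
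\begin{equation}\label{eq:mass}
 c\,\ell_n\leq\int h^{\Delta_n}|q_n|^2\dd p\leq\ell_n\bigl(\|\Top\psi_n\|^2+o(1)\bigr).
\end{equation}

Suppose that $a_n/r_n\to\infty$ along a subsequence. By the Arzel\`a--Ascoli theorem we may assume that $q_n\to u$ uniformly on $\Sigma$, and $u\neq0$ by \eqref{eq:mass}. Use $h^{\Delta_n}|q_n|^2\leq|q_n|/a_n$ for $|\xi|\leq\mu$ and $h^{\Delta_n}\leq1/|\xi|$ elsewhere. Then \eqref{eq:mass} gives $c\,\ell_n\leq C/a_n+C$, so $a_n\to0$.

Apply \eqref{eq:polar} with $\rho=a_n$ to $F_n=a_n(h^{\Delta_n}-\bar h^{\Delta_n})|q_n|^2$, whose integral is zero by \eqref{eq:zero}. Lemma~\ref{lem:h}(a) gives $|F_n|\leq2|q_n|$ and $|F_n|\leq C|x|^{-3}$. Since $r_n/a_n\to0$, it also identifies the pointwise limit for $x\neq0$. The tail bound and dominated convergence yield
\[
 0=\int_\Sigma|u|^2\int_0^\infty\int_0^1\Bigl(\frac1{\sqrt{x^2+|u|^2}}-\frac1{\sqrt{x^2+t|u|^2}}\Bigr)\dd t\dd x\dd\omega=-\frac12\|u\|^2 .
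\]
This contradiction proves $a_n=O(r_n)$.

Proposition~\ref{prop:BS}(a) now gives $(\lambda_n\ell_n)^{-1}\psi_n=A_*\psi_n+o(1)$. The numbers $(\lambda_n\ell_n)^{-1}$ are thus bounded, and they are at least $b(T_n,\delta_n)/\ell_n\to\nu$. Since $A_*$ is compact, every subsequence of $(\psi_n)$ has a further subsequence converging to an eigenvector of $A_*$ with eigenvalue at least $\nu$. That eigenvalue must be $\nu$.
\end{proof}

For bounded $\kappa$ we work with the normalized quartic form
\[
 Q_{T,\kappa}(\psi)=T^2\int h_{T,\kappa T}'(\xi^2)|q_\psi|^4\dd p=\frac1T\int h_{1,\kappa}'(\xi^2/T^2)|q_\psi|^4\dd p .
\]
Its kernel is bounded in $L^1(\R^d)$ for small $T$. By \eqref{eq:L1}, $Q_{T,\kappa}$ is therefore Lipschitz on bounded subsets of $L^2$, uniformly in these parameters.

\begin{prop}[Coexistence at or below $\kappa_*$]\label{prop:below}
Let $T_n\to0$ and $\kappa_n\to\kappa_0\leq\kappa_*$. Let $(\lambda_n,a_n,\psi_n)$ be zero-energy solutions at $(T_n,\kappa_nT_n)$ with $\theta_n=a_n/T_n>0$. Then $\kappa_0=\kappa_*$ and, along a subsequence, $\theta_n\to0$ and
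\begin{equation}\label{eq:Qlower}
 Q_{T_n,\kappa_n}(\psi_n)\geq c\,\theta_n^2 .
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:compact} we may assume $\theta_n\to\theta<\infty$ and $\psi_n\to\psi_*$, with $u=\Top\psi_*\neq0$. Lemma~\ref{lem:shell}(b) with $\rho_n=T_n$ turns the second identity in \eqref{eq:zero} into
\[
 \int_\Sigma|u|^2\bigl(M_{1,\kappa_0}(\theta^2|u|^2)-\overline M_{1,\kappa_0}(\theta^2|u|^2)\bigr)\dd\omega=0 .
\]
By Lemma~\ref{lem:scalar}(c), $M_{1,\kappa_0}(s)<\overline M_{1,\kappa_0}(s)$ for $s>0$. Hence $\theta=0$.

For $h=h_{1,\kappa_n}$, Taylor's formula and Lemma~\ref{lem:h}(c) give
\[
 h(v+s)-\int_0^1h(v+ts)\dd t=\frac s2h'(v)+\frac{s^2}3h''(v)+O\bigl(s^3(1+v)^{-7/2}\bigr).
\]
Insert $v=\xi^2/T_n^2$ and $s=\theta_n^2|q_{\psi_n}|^2$ in \eqref{eq:zero}, and divide by $\theta_n^2/2$. Lemma~\ref{lem:shell}(a) gives
\[
 Q_{T_n,\kappa_n}(\psi_n)=-\frac23\theta_n^2\Bigl(M_{1,\kappa_0}''(0)\int_\Sigma|u|^6\dd\omega+o(1)\Bigr).
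\]
By the same lemma, the left side tends to $m(\kappa_0)\int_\Sigma|u|^4\dd\omega$. Thus $m(\kappa_0)=0$, so $\kappa_0=\kappa_*$. Now \eqref{eq:Qlower} follows from Lemma~\ref{lem:scalar}(b).
\end{proof}

Under Assumption~\ref{as:irr}, the order near $\kappa_*$ is decided exactly by the sign of
\[
 \Qm(T,\kappa)=\max\bigl\{Q_{T,\kappa}(P_{T,\kappa T}\varphi):\varphi\in\cN_*,\ \|\varphi\|_2=1\bigr\}.
\]

\begin{prop}[Exact criterion]\label{prop:exact}
Under Assumption~\ref{as:irr} there is $T_1>0$ such that the following hold on $(0,T_1)\times I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Qm$ is continuous. As $T\downarrow0$ it converges uniformly on $I$ to a continuous function that has the sign of $\kappa-\kappa_*$.
\item $\Qm(T',\kappa')>\Qm(T,\kappa)$ whenever $\kappa'>\kappa$ and $|\ln(T'/T)|\leq\kappa'-\kappa$.
\item The transition at $(T,\kappa T)$ is of first order if $\Qm>0$ and continuous if $\Qm\leq0$.
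\end{enumerate}
\end{prop}

\begin{proof}
Write $t=\ln T$, $P=P_{T,\kappa T}$, $g_\kappa(x)=h_{1,\kappa}'(x^2)$, and $Q^\varphi(t,\kappa)=Q_{T,\kappa}(P\varphi)$. All error terms below are uniform in $\kappa\in I$ and in unit vectors $\varphi\in\cN_*$. For such $\varphi$, the number $N(\varphi)=\int_\Sigma|\Top\varphi|^4\dd\omega$ lies between two positive constants. Lemma~\ref{lem:shell}(a) gives $Q^\varphi=m(\kappa)N(\varphi)+o(1)$, which proves the convergence in (a).

By Lemma~\ref{lem:h}(c), the derivatives $\partial_th^0$ and $\partial_\kappa h^0$ are $T^{-1}$ times exponentially decaying functions of $\xi/T$. They are thus bounded in $L^1(\R^d)$. By \eqref{eq:L1}, $A$ is continuously differentiable in $(t,\kappa)$ with derivatives of norm $O(1)$. Now $P$ is the Riesz projection of $A$ for a contour of length $O(\ell)$, on which the resolvent is $O(1/\ell)$, and this contour can be held fixed locally. Hence $P$ is continuously differentiable with derivatives $O(1/\ell)$. In particular $\Qm$ is continuous.

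Up to $O(1/\ell)$, the derivatives of $Q^\varphi$ therefore fall on the kernel $T^{-1}g_\kappa(\xi/T)$. They replace $g_\kappa$ by $\partial_\kappa g_\kappa$ and by $-(xg_\kappa)'$, whose integrals over $(0,\infty)$ are $m'(\kappa)$ and $0$. By Lemma~\ref{lem:shell}(a),
\[
 \partial_\kappa Q^\varphi=m'(\kappa)N(\varphi)+o(1),\qquad\partial_tQ^\varphi=o(1).
\]
Lemma~\ref{lem:scalar}(b) gives $\partial_\kappa Q^\varphi-|\partial_tQ^\varphi|\geq c>0$ for small $T$. Integrating along a segment in the $(t,\kappa)$ plane and maximizing over $\varphi$ proves (b).

By Proposition~\ref{prop:BS}(c), each $P\varphi$ is a multiple of a critical vector. So $\Qm>0$ implies first order, by Proposition~\ref{prop:criteria}(b). Suppose that the other half of (c) fails for every $T_1$. By Proposition~\ref{prop:criteria}(c), there are then zero-energy solutions with $a_n>0$ at parameters with $T_n\to0$, $\kappa_n\to\kappa_0\in I$, and $\Qm(T_n,\kappa_n)\leq0$. By (a), $\kappa_0\leq\kappa_*$, so \eqref{eq:Qlower} holds along a subsequence.

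On the other hand, $\|h^{\Delta_n}-h^0\|_1\leq C\theta_n^2$ by Lemma~\ref{lem:h}(c). With $z_n=(\lambda_n\ell_n)^{-1}\to\nu$, the gap equation gives
\[
 (z_n-\ell_n^{-1}A)\psi_n=O(\theta_n^2/\ell_n).
\]
On $\operatorname{ran}(1-P)$, the operator on the left has a uniformly bounded inverse, by Cauchy's formula and the resolvent bound in Proposition~\ref{prop:BS}(b). Hence $\|\psi_n-P\psi_n\|_2=O(\theta_n^2/\ell_n)$. Since $P\psi_n\in P\cN_*$ and $\Qm\leq0$, homogeneity gives $Q_{T_n,\kappa_n}(P\psi_n)\leq0$. Therefore $Q_{T_n,\kappa_n}(\psi_n)\leq C\theta_n^2/\ell_n$. This contradicts \eqref{eq:Qlower}, because $\ell_n\to\infty$.
\end{proof}

\subsection{Proof of the first main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
(a) It suffices to show that every sequence with $r_n\to0$ in one of the two ranges has a subsequence along which the transition has the stated order.

Let $\kappa_n\geq\kappa_*+\varepsilon$, and choose critical vectors $\psi_n$. By Proposition~\ref{prop:compact} we may assume $\psi_n\to\psi_*$, with $u=\Top\psi_*\neq0$. Lemma~\ref{lem:h}(b) allows us to apply Lemma~\ref{lem:shell}(a) with $\rho_n=r_n$, even if $\kappa_n\to\infty$. It gives
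\[
 r_n^2\int h_{T_n,\delta_n}'(\xi^2)|q_{\psi_n}|^4\dd p=(1+\kappa_n)^2m(\kappa_n)\int_\Sigma|u|^4\dd\omega+o(1).
\]
By Lemma~\ref{lem:scalar}(a), $(1+\kappa)^2m(\kappa)$ has a positive infimum on $[\kappa_*+\varepsilon,\infty)$. So Proposition~\ref{prop:criteria}(b) applies for large $n$.

If $\kappa_n\leq\kappa_*-\varepsilon$, then by Proposition~\ref{prop:below} only finitely many $n$ admit a zero-energy solution with $a>0$. Proposition~\ref{prop:criteria}(c) applies to the others.

(b) For small $T$, Proposition~\ref{prop:exact}(a),(b) show that $\Qm(T,\cdot)$ is strictly increasing on $I$ and has a unique zero $\ktc(T)$ there. They also show that $\ktc$ is continuous and tends to $\kappa_*$. The claim follows from Proposition~\ref{prop:exact}(c) for $\kappa\in I$, and from part (a) of the theorem for $\kappa\notin I$.
\end{proof}

\section{The phase boundary at fixed coupling}\label{sec:diagram}

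Assumption~\ref{as:irr} is in force in this section.

\begin{prop}[Asymptotics of the global threshold]\label{prop:location}
Let $\rho_n\downarrow0$ and $(T_n,\delta_n)/\rho_n\to(\tau,\vartheta)\neq(0,0)$. Then
\begin{equation}\label{eq:location}
 \lfo(T_n,\delta_n)^{-1}-b(\rho_n,0)\longrightarrow\nu\,\Phi(\tau,\vartheta).
\end{equation}
If $\Delta_n$ are the gaps of zero-energy solutions at $\lfo(T_n,\delta_n)$, then along a subsequence $\Delta_n/\rho_n\to\theta u$ uniformly on $\Sigma$, where $(\theta,u)$ is a maximizer in \eqref{eq:Phi} for $(\tau,\vartheta)$.
\end{prop}

\begin{proof}
Write $b_n=b(\rho_n,0)$, $k_n=h^0_{\rho_n,0}$, and $M=M_{\tau,\vartheta}$. For $\varphi\in\cN_*$ put $\varphi_n=P_{\rho_n,0}\varphi$. By Proposition~\ref{prop:BS}, $\varphi_n\to\varphi$ and
\begin{equation}\label{eq:ref}
 B[k_n]\varphi_n=b_nJ\varphi_n .
\end{equation}

\emph{Step 1: lower bound.}
Fix $\theta>0$, a normalized $u=\Top\varphi\in\cN$, and $\beta<\nu\int_\Sigma|u|^2\overline M(\theta^2|u|^2)\dd\omega$. Apply Lemma~\ref{lem:energy} with $\psi=\rho_n\theta\varphi_n$, $\Delta_n=q_\psi$, and the coupling $\lambda_n=(b_n+\beta)^{-1}\to0$. By \eqref{eq:ref}, \eqref{eq:L1}, and Lemma~\ref{lem:shell}(b),
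\[
 \eta=\bigl(B[h^{\Delta_n}-k_n]-\beta J\bigr)\psi=O(\rho_n).
\]
Hence \eqref{eq:energy}, \eqref{eq:ref}, and \eqref{eq:Jnorm} give
\begin{align*}
 \frac{4\cR_{\lambda_n}(\alpha_{\Delta_n})}{\rho_n^2\theta^2}
 &=\beta\langle\varphi_n,J\varphi_n\rangle-\int(\bar h^{\Delta_n}-k_n)|q_{\varphi_n}|^2\dd p+O(\lambda_n)\\
 &\longrightarrow\frac\beta\nu-\int_\Sigma|u|^2\overline M(\theta^2|u|^2)\dd\omega<0 .
\end{align*}
So $\lfo^{-1}>b_n+\beta$ for large $n$. Taking the supremum over $\beta$, $\theta$, and $u$ shows that the lower limit in \eqref{eq:location} is at least $\nu\Phi(\tau,\vartheta)$.

\emph{Step 2: upper bound.}
Take zero-energy solutions $(\lfo,a_n,\psi_n)$, which exist by Proposition~\ref{prop:criteria}(a). By Proposition~\ref{prop:compact}, any subsequence has a further subsequence with $a_n/\rho_n\to a<\infty$ and $\psi_n\to\varphi\in\cN_*$. Put $u=\Top\varphi/\|\Top\varphi\|$ and $\theta=a\|\Top\varphi\|$. Pair the gap equation with $J\varphi_n$ and subtract \eqref{eq:ref}:
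\[
 (\lfo^{-1}-b_n)\langle\varphi_n,J\psi_n\rangle=\int(h^{\Delta_n}-k_n)\,\overline{q_{\varphi_n}}\,q_{\psi_n}\dd p .
\]
By \eqref{eq:Jnorm} and Lemma~\ref{lem:shell}(b),
\begin{equation}\label{eq:pair}
 \lfo^{-1}-b_n\longrightarrow\nu\int_\Sigma|u|^2M(\theta^2|u|^2)\dd\omega .
\end{equation}
The limit of the second identity in \eqref{eq:zero} allows us to replace $M$ by $\overline M$ here. The limit is therefore at most $\nu\Phi(\tau,\vartheta)$. By Step~1 equality holds, so $(\theta,u)$ is a maximizer.
\end{proof}

\subsection{Proof of the second main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
(i) Propositions~\ref{prop:criteria}(a) and~\ref{prop:compact} give $\ell\,\lfo\to1/\nu$ as $r\downarrow0$, uniformly in $\kappa$. By Lemma~\ref{lem:mono}, for small $\lambda$ each ray therefore contains exactly one point with $\lfo=\lambda$. Call its temperature $T_\lambda(\kappa)$. At these points $r\to0$ as $\lambda\downarrow0$, uniformly in $\kappa$. The statements about minimizers follow from the definition of $\lfo$ and Proposition~\ref{prop:criteria}. The other two directions in Lemma~\ref{lem:mono} give $e^{-s}T_\lambda(\kappa)<T_\lambda(\kappa+s)<T_\lambda(\kappa)$ for $s>0$.

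(ii) By (i) and Proposition~\ref{prop:exact}, the function $\kappa\mapsto\Qm(T_\lambda(\kappa),\kappa)$ is continuous and strictly increasing on $I$. It has a zero $\kappa_\lambda$, and $\kappa_\lambda\to\kappa_*$. The order of the transition is given by Proposition~\ref{prop:exact}(c) on $I$ and by Theorem~\ref{thm:order}(a) outside $I$.

By Lemma~\ref{lem:energy} and \eqref{eq:mag}, a paired minimizer has strictly smaller magnetization than $\Gamma_0$. For each fixed state, $\mathfrak F$ is affine in $\delta$ with slope $-\frac12\int(\gamma_+-\gamma_-)\dd p$. At a first-order point, the concave function $\delta\mapsto\min\mathfrak F$ thus has two different supporting lines.

(iii) Let $\lambda_n\downarrow0$, let $\kappa_n>0$ be arbitrary, and fix $\varepsilon>0$. Put $\rho_n=T_c(\lambda_n)$ and $T_n^\pm=\rho_ne^{\Phi(1,\kappa_n)\pm\varepsilon}$. By \eqref{eq:Phi-scale}, the points $(T_n^\pm,\kappa_nT_n^\pm)/\rho_n$ lie in the level sets $\{\Phi=\mp\varepsilon\}$, which are compact and avoid the origin. Since $b(\rho_n,0)=\lambda_n^{-1}$, Proposition~\ref{prop:location} gives
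\[
 \lfo(T_n^\pm,\kappa_nT_n^\pm)^{-1}-\lambda_n^{-1}\longrightarrow\mp\nu\varepsilon .
\]
Hence $T_n^-<T_{\lambda_n}(\kappa_n)<T_n^+$ for large $n$.

(iv) By (iii) and \eqref{eq:Phi-scale}, $\ln(\kappa T_\lambda(\kappa)/T_c)=\Phi(1/\kappa,1)+o(1)\to\Phi(0,1)$. For $M=M_{0,1}$, direct integration gives
\[
 M(s)=\ln\Delta_0-\begin{cases}\ln(1+\sqrt{1-s}),&s\leq1,\\ \frac12\ln s,&s\geq1,\end{cases}
 \qquad
 \int_0^syM'(y)\dd y=\begin{cases}\frac12(1-\sqrt{1-s})^2,&s\leq1,\\ 1-s/2,&s\geq1.\end{cases}
\]
The last integral equals $s(M(s)-\overline M(s))=s^2\overline M'(s)$. So $\overline M$ has a unique maximum, at $s=2$, with value $M(2)=\ln(\Delta_0/\sqrt2)$. This proves the inequality. Equality holds exactly when some pair $(\theta,u)$ has $\theta^2|u|^2=2$ wherever $u\neq0$, and then every maximizer has this property. Such a $u$ has constant modulus: for $d\geq2$ because it is continuous and $\Sigma$ is connected, and for $d=1$ because Assumption~\ref{as:irr} makes it even or odd. Conversely, any $u$ of constant modulus gives equality for a suitable $\theta$.

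Assume equality. Take paired minimizers $\Gamma_n$ at boundary points $(T_n,\delta_n)$ with $\lambda_n\to0$ and $\kappa_n\to\infty$. By Proposition~\ref{prop:location} with $\rho_n=\delta_n$, their gaps satisfy $|\Delta_n|/\delta_n\to\sqrt2$ uniformly on $\Sigma$. By equicontinuity of $\Delta_n/\delta_n$, for large $n$ we have $E=(\xi^2+|\Delta_n|^2)^{1/2}\geq\frac43\delta_n$ on all of $\R^d$. Hence $E-\delta_n\geq E/4\geq(\delta_n+|\xi|)/8$.

Let $\mathfrak s(x)$ be the binary entropy of $(1+e^x)^{-1}$, so that $0<\mathfrak s(x)\leq Ce^{-|x|/2}$. By (F1),
\[
 S(\Gamma_n)=\sum_\pm\int\mathfrak s\Bigl(\frac{E\pm\delta_n}{T_n}\Bigr)\dd p\leq CT_ne^{-\kappa_n/16}.
\]
For $\Gamma_0$ the same formula holds with $E=|\xi|$, and the shell $|\xi-\delta_n|\leq T_n$ contributes at least $cT_n$. So $S(\Gamma_n)<S(\Gamma_0)$ for large $n$. As the sequence was arbitrary, this holds for all small $\lambda$ and all $\kappa$ above some $\kappa_1$. Finally, $\mathfrak F$ is affine in $T$ with slope $-S/2$, so the kink follows as in (ii).
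\end{proof}

\appendix

\section{Comparison with the linear threshold}\label{app}

Under Assumption~\ref{as:irr}, the derivation of \eqref{eq:pair} also applies to critical vectors, with $\llin$ in place of $\lfo$ and $\theta=0$. In the setting of Proposition~\ref{prop:location}, the width of the metastable window of \cite{LR} therefore satisfies
\[
 \frac1{\lfo(T_n,\delta_n)}-\frac1{\llin(T_n,\delta_n)}\longrightarrow\nu\bigl(\Phi(\tau,\vartheta)-M_{\tau,\vartheta}(0)\bigr).
\]
For $s$-wave pairing and $T_n/\delta_n\to0$, the limit is $\frac\nu2\ln2$.

The set $\{\llin=\lambda\}$ is the inner curve of \cite{FHS}. By Theorem~\ref{thm:diagram}, the phase boundary coincides with it for $\kappa\leq\kappa_\lambda$ and lies strictly outside it for $\kappa>\kappa_\lambda$. In the weak-coupling limit the inner curve ends at $\delta/T_c=\Delta_0/2\approx0.88$ \cite[Theorem~2]{FHS}, whereas the $s$-wave phase boundary ends at $\Delta_0/\sqrt2\approx1.25$. The branch $\kappa>\kappa_\lambda$ is the dividing line predicted numerically in \cite{CM} and discussed in \cite[Section~2.1.1]{FHS}.

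\end{document}
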